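# Exact manifestations of the pseudogap in the weakly coupled Boson-Fermion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boson-Fermion model is treated in the limit of small exchange coupling $v$ at fixed density, with no class of diagrams neglected. Below $T^*=\rho v^2\ln(1/v)/\ln(1+1/n_B)$ the electronic density of states acquires a gap of order $v$, although there is no long-range order in one or two dimensions. We derive the line shape and the consequences for the specific heat, the Knight shift and the optical conductivity. The transfer of oscillator strength across the gap, which is found without vertex corrections, is shown to cancel.

---

Underdoped high $T_c$ superconductors lose electronic states near the Fermi level well above $T_c$. One explanation invokes spin fluctuations, and another pairing without phase coherence. A standard setting for the second is the Boson-Fermion (BF) model [1], in which localized Bosons are exchanged with pairs of itinerant electrons:

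$$H=H_F+E_B\sum_i b_i^\dagger b_i+V-hM,\qquad H_F=\sum_{k\sigma}\xi_kc^\dagger_{k\sigma}c_{k\sigma},\qquad V=v\sum_i\big(c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}b_i+{\rm h.c.}\big).\tag{1}$$

Here $\xi_k=\epsilon_k-\mu$, where $\epsilon_k$ is the nearest-neighbour band of a periodic chain or square lattice of $N$ sites. The bandwidth is the unit of energy. The $b_i$ are ordinary Bosons, with $E_B=\Delta_B-2\mu>0$, and $\mu$ fixes $n_{tot}=n_F+2n_B$. We have added a field $h$ coupled to $M=N_\uparrow-N_\downarrow$.

A pseudogap was found in this model by lowest-order selfconsistent perturbation theory [2]. Ranninger and Robin [3] computed numerically its effect on the specific heat, the magnetic response and the optical conductivity, the last two without vertex corrections. Later work used dynamical mean-field theory [4], flow equations [5] and the $T$-matrix [6], and included the current carried by pairs [7]. Mean-field theory gives a gap $v\sqrt{n_0}$, with $n_0$ the condensate density [8], and is the first term of a formal narrow-resonance expansion in the continuum [9]. Its validity for localized Bosons has been disputed even at weak coupling [10]. To our knowledge, none of these treatments of (1) bounds its error in the thermodynamic limit.

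The aim of this Letter is to obtain the pseudogap and its manifestations rigorously as $v\to0$. Let $\Delta_B/2$ lie inside the band, away from its centre. Let $\rho$ be the bare density of states (DOS) per spin at this energy, and $n_F^0$ the corresponding filling. We fix $n_{tot}>n_F^0$ and put

$$\ell=\ln(1/v),\qquad\lambda=\rho v^2\ell,\qquad T=\theta\lambda,\qquad h=\kappa v,$$

with $\theta>0$ and $\kappa$ fixed. The limit $N\to\infty$ is taken first, then $v\to0$. We shall see that $n_B\to(n_{tot}-n_F^0)/2$. Define

$$m=\min\Big\{n_B,\frac1{e^{1/\theta}-1}\Big\},\qquad\nu=n_B-m,\qquad\Delta=v\sqrt\nu,\qquad T^*=\frac{\lambda}{\ln(1+1/n_B)} .\tag{2}$$

In limiting statements these quantities are evaluated at the limiting $n_B$, so that $\nu>0$ exactly when $T<T^*$. We write $\int_k=N^{-1}\sum_k$ and

$$x_{kp}=\xi_k+\xi_p,\qquad t_{kp}=\begin{cases}m,&\xi_k,\xi_p>0,\\-(m+1),&\xi_k,\xi_p<0,\\0,&\text{otherwise.}\end{cases}$$

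The results are as follows, with $h=0$ except in (c).

**(a)** The entropy per site tends to $s(m)$, where $s(n)=(1+n)\ln(1+n)-n\ln n$.

**(b)** On the energy scale $v$, the exact spectral function and DOS satisfy

$$A(k,\omega)\to\sum_\pm\frac12\Big(1\pm\frac{\xi_k}{E_k}\Big)\delta(\omega\mp E_k),\qquad\frac{N(\omega)}{\rho}\to{\rm Re}\frac{|\omega|}{\sqrt{\omega^2-\Delta^2}},\tag{3}$$

with $E_k^2=\xi_k^2+\Delta^2$. The convergence is weak in $\omega/v$. For $A$ it holds in the mean over any window $|\xi_k|\le Kv$.

**(c)** For $\kappa\ne0$, the Knight shift relative to its Pauli value, $\langle M\rangle/2\rho hN$, tends to $1$ if $T\ge T^*$. It tends to $0$ if $T<T^*$ and $|\kappa|<\sqrt\nu/2$.

**(d)** With $u_k=\partial\epsilon_k/\partial k_1$, the real part of the conductivity satisfies, weakly in $\omega$,

$$\frac{\omega^2\sigma(\omega)}{v^2}\to\pi\int_k\int_p(u_k+u_p)^2\frac{t_{kp}}{x_{kp}}\big[\delta(\omega-x_{kp})+\delta(\omega+x_{kp})\big].\tag{4}$$

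Moreover, $\int_{|\omega|\ge\varepsilon v}\sigma\,d\omega\to0$ for every $\varepsilon>0$.

The forms (a) and (3) are those suggested by mean-field theory [8] and by pairing fields of fixed amplitude. What is new is that they hold for the full quantum problem, where there is no condensate. We shall bound the thermodynamic potential from both sides to accuracy $o(v^2)$ and read the correlation functions off the remainder.

Below, $C$ and $c$ are positive constants independent of $v$ and $N$. Only two properties of the band are used. The DOS is smooth and positive at $\Delta_B/2$, so that $\int_k1(|\xi_k|\le x)\le Cx$ for $\mu$ near $\Delta_B/2$. Also, no nonzero translation maps the Fermi surface into itself. The proof works in any dimension under these two conditions.

We begin with some rough estimates. The Gibbs state minimizes $\Omega=\langle H\rangle-TS$. Let $n_q$ and $n_{k\sigma}$ be its Boson and Fermion occupation numbers. By subadditivity, $S/N\le\int_qs(n_q)+S_F$, where $S_F$ is the entropy per site of free Fermions with occupations $n_{k\sigma}$. Put $a_{k\sigma}=c_{k\sigma}$ above the Fermi level and $a_{k\sigma}=c^\dagger_{k\sigma}$ below it. Compare the Gibbs state with the Fermi sea times thermal Bosons of density $n_B$. Since $|\langle V\rangle|\le2vN\sqrt{n_B}$, this gives

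$$\sum_\sigma\int_k|\xi_k|\langle a^\dagger_{k\sigma}a_{k\sigma}\rangle\le Cv.\tag{5}$$

Hence $n_F$ differs by $o(1)$ from the free filling at $\mu$. Because $\mu<\Delta_B/2$, $n_B$ is bounded away from zero.

Every Gibbs state obeys $\langle O^\dagger[H,O]\rangle\ge T\langle[O^\dagger,O]\rangle$ [11], as follows from $y\ge1-e^{-y}$ in the eigenbasis of $H$. Take $O=b_i^r$ and set $B_r=\langle b_i^{\dagger r}b_i^r\rangle$. Then

$$E_BB_r\le v\sqrt{B_rB_{r-1}}+C_rT(1+B_{r-1}).\tag{6}$$

For $r=1$ this gives $E_B\le Cv$. Thus $\mu\to\Delta_B/2$, and $n_B$ has the stated limit. Eq. (5) and the variational principle for free Fermions at temperature $\sqrt v$ give $S_F\le C\sqrt v$, so that $TS_F=o(v^2)$.

The main tool is an operator identity. Completing squares with anticommutators of composite operators has been used for the ground states of Fermi gases and in sum-of-squares methods [12]. Here the squares are built to contain a gap while conserving charge.

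Choose $\alpha\ge\nu$ with $1/\ell\le\alpha\le C$. Choose also a symmetric function $\zeta_{kp}$ with values $0$ and $1$. From now on,

$$E_k=\sqrt{\xi_k^2+\alpha v^2},\qquad y_k=\tfrac12\Big(1-\frac{\xi_k}{E_k}\Big),\qquad\phi_{kp}=\frac{v\,\zeta_{kp}}{E_k+E_p}.$$

For $\sigma=\pm1$ define

$$f_{kp\sigma}=\sigma N^{-1/2}b_{k+p}c^\dagger_{p,-\sigma},\qquad Q_{kp}=N^{-1/2}c^\dagger_{k\uparrow}c^\dagger_{p\downarrow}b_{k+p}.$$

Then $V=v\sum_{kp}(Q_{kp}+Q_{kp}^\dagger)$, $c^\dagger_{k\uparrow}f_{kp\uparrow}=Q_{kp}$ and $c^\dagger_{k\downarrow}f_{kp\downarrow}=Q_{pk}$. In addition,

$$\{c^\dagger_{k\sigma},f_{kp\sigma}\}=0,\qquad\{f^\dagger_{kp\sigma},f_{kp'\sigma}\}=\frac{\delta_{pp'}}N\big(b^\dagger_{k+p}b_{k+p}+c^\dagger_{p,-\sigma}c_{p,-\sigma}\big).\tag{7}$$

Put $w_{k\sigma}=y_kc_{k\sigma}-\sum_p\phi_{kp}f_{kp\sigma}$. Suppressing obvious indices, we find from (7) that

$$\begin{aligned}R_{k\sigma}&:=(c-w)^\dagger(c-w)+ww^\dagger\\&=\frac{\xi_k}{E_k}c^\dagger c+y_k^2+\sum_p\phi_{kp}(c^\dagger f_{kp\sigma}+{\rm h.c.})+\int_p\phi_{kp}^2\big(b^\dagger_{k+p}b_{k+p}+c^\dagger_{p,-\sigma}c_{p,-\sigma}\big).\end{aligned}\tag{8}$$

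Multiply by $E_k$, sum over $k$ and $\sigma$, and use the symmetry of $\phi$. The expectation value of the result is

$$\frac{\langle H_F+V\rangle}N=D+\frac{\langle V'\rangle}N+e(\alpha)+\alpha v^2\chi_0-v^2\int_q\chi'_qn_q-v^2Z.\tag{9}$$

Here $V'$ is the part of $V$ with $\zeta_{kp}=0$, and

$$D=\sum_\sigma\int_kE_k\langle R_{k\sigma}\rangle\ge0,\qquad e(\alpha)=\int_k(\xi_k-E_k),$$

$$\chi'_q=\int_k\frac{\zeta_{k,q-k}}{E_k+E_{q-k}},\qquad Z=\sum_\sigma\int_k\int_p\frac{\zeta_{kp}E_k\,n_{p\sigma}}{(E_k+E_p)^2}.$$

The function $\chi_q$ is $\chi'_q$ with $\zeta\equiv1$. We have used $-2\int_kE_ky_k^2=e(\alpha)+\alpha v^2\chi_0$.

We need three properties of $\chi_q$. First, $v^2\chi_0=\lambda+O(v^2(1+|\ln\alpha|))$, which is the Cooper logarithm.

Second, $\chi_q$ is at most half the convolution of $E^{-1/2}$ with itself. Since $E^{-1/2}$ is bounded in $L^r$ for each $r<2$, Young's inequality gives $\int_q\chi_q^{16}\le C$. Let $\mathcal C$ be the set on which $\chi_q>\ell^{1/4}$ when $\alpha=1/\ell$. Its measure is at most $C\ell^{-4}$. Outside it, $\chi_q\le\ell^{1/4}$ for every allowed $\alpha$.

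Third, with $p=q-k$,

$$\omega_q:=v^2(\chi_0-\chi_q)=v^2\int_k\frac{(E_k-E_p)^2}{4E_kE_p(E_k+E_p)}\ge c\lambda|q|^2.\tag{10}$$

For $|q|\ge1$, the second band condition and compactness provide a patch of Fermi surface on which $|\xi_{q-k}|\ge c$. Integration across this patch gives $\omega_q\ge c\lambda$. For smaller $q$, note that $\chi=\int_0^\infty e^{-sE}*e^{-sE}\,ds$ has nonnegative Fourier coefficients. Hence $\omega_{jq}\le j^2\omega_q$ for integer $j$, and we choose $1\le j|q|<2$.

We now bound $\Omega$ from above. Let $X_\pm$ be the integral of $1/|x_{kp}|$ over $\pm\xi_k>0$, $\pm\xi_p>0$. These integrals are finite, and we put $X=X_++X_-$. We claim that

$$\Omega/N\le\Omega_*+o(v^2),\qquad\Omega_*=e(\nu)+E_Bn_B-Ts(m)-v^2(mX+X_-).\tag{11}$$

Write $b_i=\sqrt\nu+\beta_i$. Give each $\beta_i$ a thermal state of occupation $m$, and put the Fermions in the ground state for the uniform pairing field $v\sqrt\nu$. This product state yields the first three terms of $\Omega_*$.

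Apply to it the unitary $e^{vG}$, where $G=\sum_{kp}g_{kp}(\tilde Q^\dagger_{kp}-\tilde Q_{kp})$. Here $\tilde Q$ is $Q$ with $b$ replaced by $\beta$, and $g$ is a fixed real trigonometric polynomial. The entropy and $M$ do not change. In Taylor's formula for $H_F+V$, terms linear in $\beta$ have zero mean. The terms of order $v^2$ are local, so they can be evaluated in the Fermi sea with error $o(v^2)$ per site. There $N\langle[\tilde Q^\dagger_{kp},\tilde Q_{kp}]\rangle=t_{kp}$, and these terms give

$$v^2\int_k\int_pt_{kp}\,(g_{kp}^2x_{kp}-2g_{kp})\quad\text{per site.}$$

The remainder is $v^3$ times a sum of local operators of degree at most three in the Bosons. Only one term of $G$ in real space fails to commute with $\beta_i^\dagger\beta_i$, and it is linear in $\beta_i$. By Gronwall's inequality, the moments of $\beta_i^\dagger\beta_i$ therefore stay bounded along $e^{sG}$, $0\le s\le v$. The remainder is thus $O(v^3)$ per site.

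The Boson density changes by $o(v)$, because its first-order term is $v$ times a local anomalous Fermion average, which tends to zero. This costs $E_B\,o(v)=o(v^2)$. After taking $v\to0$, let $g$ approximate truncations of $1/x$ in $L^2$. Since $\int\!\int t/x=mX+X_-$, we obtain (11).

For the lower bound we insert (9) into $\Omega$. We have $e'(\alpha)=-v^2\chi_0$ and $0\le e''(\alpha)\le Cv^2/\alpha$. Taylor's formula gives

$$e(\alpha)+(\alpha-\nu)v^2\chi_0\ge e(\nu)-Cv^2(\alpha-\nu).$$

Let $\lambda_1=Ts'(m)$. Then $\lambda_1\ge\lambda$, with equality when $\nu>0$, so that $(\lambda_1-\lambda)\int_q(n_q-m)=0$. Add this zero to the Boson terms, and separate off $E_Bn_B-Ts(m)$. What remains is the integral over $q$ of

$$\begin{aligned}&v^2(\chi_0-\chi'_q)n_q+(\lambda_1-\lambda)(n_q-m)-Ts(n_q)+Ts(m)-v^2m\chi_0\\&\qquad=T\,I(n_q)+\gamma_q(n_q-m)-v^2m\chi'_q .\end{aligned}\tag{12}$$

Here $\gamma_q=v^2(\chi_0-\chi'_q)-\lambda$, and

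$$I(n)=s(m)+s'(m)(n-m)-s(n)\ge c\min\{|n-m|,(n-m)^2\}.$$

Outside $\mathcal C$ we have $|\gamma_q|\le Cv^2\ell^{1/4}\ll T$. Hence $\frac T2I(n_q)+\gamma_q(n_q-m)\ge-C\gamma_q^2/T=-o(v^2)$.

On $\mathcal C$, the first line of (12) is at least $\omega_qn_q-CT(1+\sqrt{n_q})$. By the Schwarz inequality, the last term integrates to $O(T\ell^{-2})=o(v^2)$. Combining these estimates with (11), we get

$$\begin{aligned}o(v^2)\ge\frac\Omega N-\Omega_*\ge{}&P-\frac{h\langle M\rangle}N+\frac{\langle V'\rangle}N-Cv^2(\alpha-\nu)\\&-v^2m\Big(\int_q\chi'_q-X\Big)-v^2(Z-X_-)-o(v^2).\end{aligned}\tag{13}$$

The quantity $P$ is a sum of four nonnegative terms:

$$P=D+\int_{q\in\mathcal C}\omega_qn_q+\frac T2\int_{q\notin\mathcal C}I(n_q)+T\Big(\int_qs(n_q)+S_F-\frac SN\Big).$$

We use (13) twice, for the moment at $h=0$. First take $\zeta\equiv1$ and $\alpha=\nu+1$. Both $\int_q\chi_q$ and $Z$ are bounded by a constant times $\int\!\int(|\xi_k|+|\xi_p|)^{-1}<\infty$. Hence $P\le Cv^2$ and $\Omega/N\ge\Omega_*-Cv^2$. This has three consequences:

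$$\int_{q\notin\mathcal C}|n_q-m|\le C\ell^{-1/2},\qquad\int_{q\in\mathcal C}n_q=\nu+o(1),\tag{14}$$

$$\int_{|\xi_k|>\Lambda}\langle a^\dagger_{k\sigma}a_{k\sigma}\rangle\le\frac{Cv^2}\Lambda\qquad(\Lambda>0),\tag{15}$$

$$\langle(b_i^\dagger b_i+1)^r\rangle\le C_r(v\ell)^{2-2r}\qquad(r\ge1).\tag{16}$$

Eq. (14) follows from the term in $I$.

For (15), use $(1-y)c=(c-w)-\sum\phi f$ above the Fermi level and $yc=w+\sum\phi f$ below it. With (7), these give $\langle a^\dagger a\rangle\le8\langle R_{k\sigma}\rangle+Cv^2/E_k^2$, which we integrate.

For (16), use the product trial state with $\nu+1$ in place of $\nu$. Comparison with the lower bound on $\Omega$ gives $E_B\ge e(\nu)-e(\nu+1)-Cv^2\ge\lambda-Cv^2$. Eq. (6) then yields $B_r\le C_r(v\ell)^{-2}(1+B_{r-1})$. Iteration proves (16) for integer $r$, and Hölder's inequality gives the other values.

In the second use of (13) we take $\alpha=\nu+1/\ell$ and $\Lambda=\ell^{-1/2}$. We set $\zeta_{kp}=0$ precisely when $\xi_k\xi_p<0$ and $|\xi_k|,|\xi_p|>\Lambda$. Dominated convergence and (15) give $\int_q\chi'_q-X\to0$ and $Z-X_-\to0$.

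In real space, $V'$ consists of two terms $\pm v\,b_ia^\dagger a'$ per site and their adjoints. Here $a$ and $a'$ are combinations, of norm at most one, of the $a_{k\sigma}$ with $|\xi_k|>\Lambda$. By (15) and (16),

$$v|\langle b_ia^\dagger a'\rangle|\le v\langle a^\dagger a\rangle^{1/2}\langle(b_i^\dagger b_i)^2\rangle^{1/4}\langle a'^\dagger a'\rangle^{1/4}\le Cv^2\ell^{-1/8}.$$

With this second choice of $\alpha$ and $\zeta$, which we keep from now on, (13) becomes

$$P\le h\langle M\rangle/N+o(v^2).\tag{17}$$

The thermodynamics is now immediate. The last term of $P$ shows that $S/N=\int_qs(n_q)+o(1)$. By (14) and $|s(n)-s(m)|\le C|n-m|^{1/2}$, this tends to $s(m)$, which proves (a). After integration over any interval of $\theta$, the specific heat therefore satisfies

$$\frac{C_V}N\to\begin{cases}m(1+m)/\theta^2,&T<T^*,\\0,&T>T^*.\end{cases}$$

On cooling through $T^*$ it jumps by $n_B(1+n_B)\ln^2(1+1/n_B)$, and below $T^*$ it follows an Einstein law. For the parameters of Ref. [3] one has $\rho\approx0.81$ and $n_B\approx0.36$. Eq. (2) then gives $T^*\approx0.014$, while the upturn of $C_V$ was found there near $0.015$. Our errors decrease only logarithmically, so this agreement is no more than indicative.

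We turn to the DOS. Let $H_0$ be $H$ without the field term. Define $\mathcal LO=[O,H_0]$ and the scalar product $(O,O')=\langle\{O^\dagger,O'\}\rangle$, with norm $\|\cdot\|$. Then $\mathcal L$ is selfadjoint, and $A(k,\omega)$ is its spectral density in the vector $c=c_{k\sigma}$. For operators that lower $M$ by $\sigma$,

$$\langle O^\dagger O'\rangle=(O,\Gamma O'),\qquad\Gamma=\big(e^{(\mathcal L-\sigma h)/T}+1\big)^{-1}.$$

Consequently,

$$\langle R_{k\sigma}\rangle=\|\Gamma c-w\|^2+(c,\Gamma(1-\Gamma)c),\qquad\mathcal Lc=\xi_kc+v\sum_pf_{kp\sigma}.\tag{18}$$

Let $\Pi$ project on $|\mathcal L|\le\sqrt v$. By (7), $\|(\mathcal L-\xi_k)c\|\le Cv$. Thus for $k$ in the window $|\xi_k|\le Kv$, the spectral weight outside the range of $\Pi$ is $O(v)$.

We first show that scattering into states far from the Fermi level is ineffective. Fix $\eta>0$. Choose a smooth $\psi$ with $0\le\psi\le1$, equal to $0$ for $|\xi|\le\eta$ and to $1$ for $|\xi|\ge2\eta$. Put

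$$F=\sum_p\psi(\xi_p)f_{kp\sigma},\qquad Y=-\sum_p\frac{\psi(\xi_p)}{\xi_p}f_{kp\sigma}.$$

Then $F=\mathcal LY-E_BY-[Y,V]$ and $\|Y\|\le C/\eta$.

The commutator $[Y,V]$ is $v$ times the Fourier transform of a sum of local terms with summable coefficients. Each term is odd in the Fermions and of degree at most two in the Bosons. Terms with disjoint supports anticommute, so that (16) gives $\|[Y,V]\|^2\le C_\eta v^2\langle(b_i^\dagger b_i+1)^2\rangle\le C_\eta\ell^{-2}$. Hence

$$\|\Pi F\|\to0\quad\text{uniformly in }k.\tag{19}$$

Suppose that $T\ge T^*$. By (7) and (14), $\|\sum_pf_{kp\sigma}-F\|^2\le C\eta+o(1)$. Letting $\eta\to0$ after $v\to0$, we obtain

$$\|\Pi(\mathcal L-\xi_k)c\|=o(v).\tag{20}$$

This is the first part of (3) with $\Delta=0$.

Suppose next that $T<T^*$ and $h=0$. In the window, $\zeta_{kp}=1$, and (18) gives

$$[\mathcal L-E_k(1-2\Gamma)]c=v\sum_pr_{kp}f_{kp\sigma}+2E_k(\Gamma c-w),\qquad r_{kp}=\frac{E_p-E_k}{E_p+E_k}.\tag{21}$$

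In the window we have $cv\le E_k\le Cv$, so (17) shows that $\langle R_{k\sigma}\rangle\to0$ in the mean. The last term of (21) is therefore $o(v)$ in the mean square.

Also, $r_{kp}=1+O(v/\eta)$ for $|\xi_p|\ge\eta$. By (7) and (14),

$$\Big\|\sum_pr_{kp}f_{kp\sigma}-F\Big\|^2\le C\eta+o(1)+4\int_{q\in\mathcal C}r_{k,q-k}^2\,n_q .$$

The integral in (10) shows that $\omega_q\ge v^2\int_kr_{k,q-k}^2/4E_k$. The window average of the last term is thus at most $CP/v^2$, which tends to zero. With (19), it follows that $\Pi$ applied to (21) is $o(v)$ in the mean square.

Now put $\tau=\tanh(\omega/2T)$, the value of $1-2\Gamma$ at $\mathcal L=\omega$. We have

$$(|\omega|-E_k)^2\le2(\omega-E_k\tau)^2+2E_k^2(1-\tau^2).$$

Integrate against $A(k,\omega)$ over $|\omega|\le\sqrt v$. The first term was just shown to give $o(v^2)$ in the mean. By (18), the second gives at most $8E_k^2\langle R_{k\sigma}\rangle$. So $A$ concentrates at $\pm E_k$.

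Since $T=o(v)$, the weight at $-E_k$ is $n_{k\sigma}+o(1)$. Moreover, $|n_{k\sigma}-y_k|=|(c,\Gamma c-w)|\le\langle R_{k\sigma}\rangle^{1/2}$. This proves the first part of (3).

In both regimes, a state with $|\xi_k|>Kv\ge2K_0v$ has weight at most $Cv^2/\xi_k^2$ in $|\omega|\le K_0v$. All such states together contribute $O(v/K)$. Letting $K\to\infty$ gives the DOS and completes (b).

This gap exists without long-range order. Koma and Tasaki [13] proved that at $T>0$ the pair correlations of Hubbard models decay at least exponentially in one dimension and at least as a power in two. Their proof uses only that the hopping is the sole term which changes the local charge. It therefore applies to (1) in each sector of fixed total charge. On the chain, in particular, (3) describes a normal state whose gap exceeds $T$ by a factor of order $1/v\ell$.

The magnetic response is governed by a second inequality. For every allowed $\alpha$ and $\zeta$,

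$$D\ge\frac{v\sqrt\alpha}2\,\frac{\langle|M|\rangle}N-O(v^3\ell^2).\tag{22}$$

To prove it, use $E_k\ge v\sqrt\alpha$ and represent $\sum R_{k\sigma}$ in Boson coherent states, as in the Berezin-Lieb method [14]. Thus $b_q\to z_q$ and $b_q^\dagger b_q\to|z_q|^2-1$. Drop the nonnegative term $\phi^2c^\dagger_pc_p$ in (8). The $-1$ produces an error $2v\sqrt\alpha\int\!\int\phi^2\le2v^3\sqrt\alpha\,\chi_0^2$ in $D$.

For each $z$, what remains is a quadratic singlet pairing Hamiltonian. Its Nambu matrix has diagonal blocks $\pm\xi_k/E_k$ and the symmetric off-diagonal block $\Phi_{kp}=2\phi_{kp}z_{k+p}/\sqrt N$. The eigenvalues come in pairs $\pm e_j$, with $e_j\ge0$ and

$$\sum_je_j^2=\sum_k\xi_k^2/E_k^2+\sum_{kp}|\Phi_{kp}|^2.$$

Including the constants in (8), this Hamiltonian equals

$$\sum_j\Big[\tfrac12(1-e_j)^2+e_j(\hat n_{j\uparrow}+\hat n_{j\downarrow})\Big]\ge\sum_j\tfrac12(1+e_j^2)\,|\hat n_{j\uparrow}-\hat n_{j\downarrow}|\ge\tfrac12|M|,$$

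where the $\hat n_{j\sigma}$ count its quasiparticles. Integration over $z$ proves (22).

For $h\neq0$, repeat the first use of (13) with $\alpha=\nu+1+16\kappa^2$. By (22), $|h\langle M\rangle|/N\le D/2+o(v^2)$. Hence (14)–(17), (19) and, for $T\ge T^*$, (20) all remain valid in the field.

If $T<T^*$ and $|\kappa|<\sqrt\nu/2$, then (17) and (22) give

$$\Big(\frac{v\sqrt\nu}2-|h|\Big)\frac{\langle|M|\rangle}N\le o(v^2),$$

so that $\langle M\rangle/N=o(v)$. If $T\ge T^*$, then (20) and $n_{k\sigma}=(c,\Gamma c)$ show that a window with $K>|\kappa|$ contributes $2\rho h+o(v)$ to $\langle M\rangle/N$. By (15), all other states contribute $O(v/K)$. This proves (c).

Finally we consider the optical conductivity, at $h=0$. The current is $J=\sum_{k\sigma}u_kc^\dagger_{k\sigma}c_{k\sigma}$. The Kubo formula gives the exact moments

$$\int\omega^{2j+2}\sigma(\omega)\,d\omega=\frac\pi N\langle[J_j^\dagger,[H,J_j]]\rangle,\qquad J_0=J,\quad J_{j+1}=[H,J_j].\tag{23}$$

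Write $U_{kp}=u_k+u_p$. Since $|U_{kp}|\le C|k+p|$, the Bosons in $\mathcal C$ will drop out. Indeed, (10), (14) and (17) imply

$$\ell\int_{q\in\mathcal C}|q|^2n_q\to0,\qquad\int_{q\notin\mathcal C}(1+\chi_q)|n_q-m|\to0.\tag{24}$$

For $j=0$, Eq. (23) equals $-(2\pi v/N)\sum_{kp}U_{kp}^2\,{\rm Re}\langle Q_{kp}\rangle$. Let $\vartheta_{kp}$ be $1$, $\frac12$ or $0$ according as $E_k$ is greater than, equal to or less than $E_p$. Put $F_{k\sigma}=\sum_p\vartheta_{kp}U_{kp}^2f_{kp\sigma}$. The moment is then

$$-2\pi v\sum_\sigma\int_k{\rm Re}\,(\Gamma c_{k\sigma},F_{k\sigma}).$$

Replace $\Gamma c$ by $w$. By (7), (18) and the Schwarz inequality, the error is at most

$$CvD^{1/2}\Big[\int_q|q|^2\chi_q(n_q+1)\Big]^{1/2}=o(v^2).$$

The main term is

$$2\pi v^2\sum_\sigma\int_k\int_p\vartheta_{kp}\zeta_{kp}U_{kp}^2\,\frac{n_{k+p}+n_{p,-\sigma}}{E_k+E_p}.$$

By (15) and (24), it equals $2\pi v^2\int\!\int U^2t/x+o(v^2)$.

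For $j\ge1$, expand (23) in powers of $v$ and $E_B$. Per site there are finitely many local terms. Each contains $v^r$ with $r\ge2$ and has degree at most $r$ in the Bosons. The terms with $r\ge3$ are $O(v^2\ell^{2-r})$ by (16). Those with $r=2$ and a factor $E_B$ are $O(v^3)$. The remaining term comes from $H=H_F$ in the double commutator and

$$J_j\simeq-v\sum_{kp}U_{kp}x_{kp}^{j-1}\big(Q_{kp}+(-1)^jQ^\dagger_{kp}\big).$$

It is a sum of operators $O$ and $b_i^\dagger b_{i'}O$, with $O$ a local Fermion polynomial.

Each such $O$ may be replaced by its average in the Fermi sea. To see this, normal order the difference, so that every term has an $a$ on the right or an $a^\dagger$ on the left. The part of this $a$ with $|\xi_k|\le\eta$ has operator norm $O(\sqrt\eta)$. By (15) and (16), the other part contributes $O(1/\ell\sqrt\eta)$. Let $v\to0$, and then $\eta\to0$.

With $n^0_k=1(\xi_k<0)$, the moment is therefore

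$$2\pi v^2\int_k\int_pU_{kp}^2x_{kp}^{2j-1}\big[n_{k+p}(1-n_k^0-n_p^0)-n_k^0n_p^0\big]+o(v^2).$$

By (24) we may replace $n_{k+p}$ by $m$, and the bracket becomes $t_{kp}$.

Thus all even moments of $\omega^2\sigma/v^2$ converge to those of the right side of (4), and the odd moments vanish. That measure has compact support and is determined by its moments, which proves (4). It also has no atom at $\omega=0$. For any fixed $\omega_0>0$,

$$\int_{|\omega|\ge\varepsilon v}\sigma\,d\omega\le\frac1{\varepsilon^2}\int_{|\omega|\le\omega_0}\frac{\omega^2\sigma}{v^2}\,d\omega+\frac{Cv^2}{\omega_0^2}.$$

Letting $v\to0$ and then $\omega_0\to0$ completes (d).

The total oscillator strength tends to $W=2\pi\int_ku_k^2\delta(\xi_k)$, and by (d) all of it stays at $|\omega|\ll v$. In contrast, the bubble without vertex corrections, evaluated with the spectral function (3), places the weight

$$2\pi\int_ku_k^2\frac{\Delta^2}{4E_k^3}\to\frac W2$$

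at $|\omega|\ge2\Delta$. At weak coupling, vertex corrections therefore cancel the leading transfer of weight across the gap, the type of transfer reported in Ref. [3]. This supports the importance of the pair current stressed in Ref. [7]. The absorption (4) that survives depends on temperature only through $m$. It is constant above $T^*$ and decreases below it.

These results have definite limits. They resolve energies of order $v$, but not of order $T$. They do not give the NMR relaxation rate at zero frequency, the strictly zero-field susceptibility or the dc conductivity. Nor do they exclude a gap much narrower than $v$ above $T^*$, which mean-field theory suggests up to $2T^*$. On the square lattice they do not locate the Kosterlitz-Thouless transition, and we expect quasi-long-range order below $T^*$. Only for the chain is the gapped state proved to be normal.

It is instructive to compare with the $U<0$ Hubbard model. There, weak-coupling BCS theory gives a gap that is exponentially small and comparable to the temperature at which it closes, and very little entropy is released. In the BF model the Cooper logarithm acts on Bosons that are already present. It collects a density $\nu$ of them at long wavelengths, and only these, rather than all $n_B$, determine the gap. The gap is then far larger than $T^*$, and an entropy of order one per site is released as it develops.

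---

[1] J. Ranninger and S. Robaszkiewicz, Physica B **135**, 468 (1985).

[2] J. Ranninger, J. M. Robin and M. Eschrig, Phys. Rev. Lett. **74**, 4027 (1995).

[3] J. Ranninger and J. M. Robin, Phys. Rev. B **53**, R11961 (1996); cond-mat/9603084.

[4] J. M. Robin, A. Romano and J. Ranninger, Phys. Rev. Lett. **81**, 2755 (1998).

[5] T. Domański and J. Ranninger, Phys. Rev. B **63**, 134505 (2001).

[6] R. Micnas, Phys. Rev. B **76**, 184507 (2007); arXiv:1912.04094. For slow pairing fields see also O. Tchernyshyov, Phys. Rev. B **56**, 3372 (1997).

[7] P. Devillard and J. Ranninger, Phys. Rev. Lett. **84**, 5200 (2000); M. Cuoco et al., cond-mat/0305075; T. Domański et al., arXiv:1804.05601.

[8] R. Friedberg and T. D. Lee, Phys. Rev. B **40**, 6745 (1989); R. Micnas, J. Ranninger and S. Robaszkiewicz, Rev. Mod. Phys. **62**, 113 (1990).

[9] V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).

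[10] A. S. Alexandrov, cond-mat/9603111 and cond-mat/0407238.

[11] M. Fannes and A. Verbeure, Commun. Math. Phys. **55**, 125 (1977).

[12] M. R. Christiansen, C. Hainzl and P. T. Nam, arXiv:2405.01386; E. L. Giacomelli, C. Hainzl, P. T. Nam and R. Seiringer, arXiv:2505.22340; M. B. Hastings, arXiv:2412.03564. A related bound for classical pairing fields is in V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[13] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[14] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).
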